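\documentclass[10pt,oneside]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}

\title{Transversal Gate Groups and the Toffoli Gate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Eastin and Knill \cite{EK} proved that the transversal logical gates of a quantum error-detecting code form a finite group, and asked how large and how powerful this group can be. We show that for any code on $m$ qubits it has a nilpotent normal subgroup of index $2^{O(m^2)}$ and involves only alternating groups of degree $O(m)$; both bounds are optimal. The same method shows that no error-detecting code has a transversal Toffoli gate, which settles a problem of Newman and Shi.
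\end{abstract}

\section{Introduction}

The simplest fault-tolerant operations on a quantum code are the \emph{transversal} ones. They act on each site of the code separately, so they cannot spread an error from one site to another. For stabilizer codes their limitations are well understood: transversal gates are never universal \cite{ZCC}, and they lie in a finite level of the Clifford hierarchy \cite{BK,JKY}. Much less is known about general codes, whose transversal gates need not belong to that hierarchy \cite{KT}.

The basic restriction that holds for all codes is due to Eastin and Knill. We state it for subsystem codes. Ordinary subspace codes are the case $B=\mathbb C$ of the following definition. All logarithms are in base $2$, and the constants implied by $O(\cdot)$ and $\Omega(\cdot)$ are absolute unless a subscript says otherwise.

\begin{defn}
Let $\cH=\cH_1\otimes\dots\otimes\cH_n$, where the \emph{sites} $\cH_i$ are Hilbert spaces of finite dimension at least $2$, and let $m=\log\dim\cH$. A \emph{code} is a subspace $\cC=W\otimes B\subseteq\cH$ with $\dim W\geq 2$. Let $P$ be the projection onto $\cC$. The code has \emph{distance} at least $d$ if, for every operator $E$ supported on fewer than $d$ sites, $PEP$ acts on $\cC$ as $1_W\otimes E_B$ for some $E_B$. It is \emph{error-detecting} if this holds with $d=2$.

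Let $T\leq\prod_i U(\cH_i)$ be the group of tuples $g=(g_1,\dots,g_n)$ such that $g_1\otimes\dots\otimes g_n$ preserves $\cC$ and acts on it as a product $u\otimes v$. Sending $g$ to the class of $u$ gives a homomorphism $\pi:T\to PU(W)$. The \emph{transversal group} of the code is $L=\pi(T)$.
\end{defn}

\begin{thm}[\cite{EK}]\label{thm:EK}
The transversal group $L$ of an error-detecting code is finite. Moreover $L=\pi(\Gamma)$ for some finite subgroup $\Gamma\leq T$.
\end{thm}

The subsystem case and the second sentence are standard additions to \cite{EK}, and the Appendix contains a proof. At the end of their paper, Eastin and Knill propose two problems: to quantify how large a transversal group can be, and to determine the computational power of the non-Clifford ones. Every finite group acts transversally on some code if the sites are large enough \cite{Faist}, so a bound has to depend on the size of the code. For general codes, recent progress describes the gates that are diagonal in a product basis \cite{Haruna,HZHZ}, which form abelian subgroups of $L$. Our main result bounds everything outside a nilpotent subgroup. Recall that a \emph{section} of a group is a quotient of a subgroup.

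\begin{thm}\label{thm:main}
Let $L$ be the transversal group of a code of distance $d\geq 2$, and put $s=m\cdot\min(1,n/d^2)\leq m$.
\begin{enumerate}
\item\label{item:fitting} $L$ has a nilpotent normal subgroup of index $2^{O(s^2)}$.
\item\label{item:alt} If the alternating group $A_t$ is a section of $L$, then $t=O(s)$.
\end{enumerate}
\end{thm}

Both bounds are attained, up to the implied constants, by the CNOT gates between blocks of the Steane code. Thus, modulo a nilpotent group, arbitrary codes do no better than stabilizer codes on $O(m)$ qubits. We do not bound the order of the nilpotent subgroup, and Section~\ref{sec:nilpotent} shows that no bound of the form $2^{m^{O(1)}}$ holds for it.

When the sites have bounded dimension and $d=\Omega(n)$, the index in Theorem~\ref{thm:main} is bounded by a constant. In particular, such a code has only boundedly many logical qubits on which all one-qubit Clifford gates can be applied individually and transversally. Related restrictions for stabilizer codes appear in \cite{CG}. By contrast, individually addressed $T$ gates commute, and good codes can have them \cite{LWC}.

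The natural test of computational power is whether transversal gates can perform arbitrary \emph{classical} computations, or in other words whether the Toffoli gate $(x,y,z)\mapsto(x,y,z+xy)$ can be transversal. Here $r$ blocks of a code are regarded as one code $\cC^{\otimes r}$, with sites $\cH_i^{\otimes r}$ and logical space $W^{\otimes r}$. A unitary on $W^{\otimes r}$ is \emph{transversal} if its class lies in the transversal group $L_r$ of this code. Jochym-O'Connor, Kubica and Yoder \cite{JKY} ruled out a transversal Toffoli gate for stabilizer codes. Newman and Shi \cite{NS} posed the problem for all codes. They solved it for qubit codes outside a family of non-additive codes resembling Shor's, and expected the same answer for that family. In Section~\ref{sec:toffoli} we solve it in general.

\begin{thm}\label{thm:toffoli}
No error-detecting code with $W=\mathbb C^2$ has a transversal Toffoli gate. More generally, a permutation $f$ of $\F_2^k$ is transversal on some such code if and only if it is affine. If $f$ is not affine, then no unitary of the form $|x\rangle\mapsto e^{i\alpha(x)}|f(x)\rangle$ is transversal either.
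\end{thm}

Codes with several logical qubits are covered by moving all but one of them into $B$. It matters that every block carries the same encoding, so that the output of one gate can be the control of the next. For instance, CCZ is transversal on the $15$-qubit Reed--Muller code, and it becomes a Toffoli gate if the third block is read in a different basis. The transversal AND gate of \cite{LY}, which acts inside a single block, is also consistent with Theorem~\ref{thm:toffoli}.

For another family of classical gates, nilpotence is exactly the dividing line.

\begin{thm}\label{thm:mult}
Let $G$ be a non-trivial finite group. The gate $|g,h\rangle\mapsto|g,gh\rangle$ is transversal on some error-detecting code with $W=\mathbb C[G]$ if and only if $G$ is nilpotent.
\end{thm}

All three theorems rest on one inequality, Theorem~\ref{thm:coprime}. A special case says that if $S_3^k$ is a section of $L$, then $k\leq 6m$. The idea is to replace each site by an average of normalized characters, weighted by the reduced state of the code. Error detection forces each non-trivial logical gate to be visible in these averages, while an entropy argument shows that a site of dimension $D$ sees only $O(\log D)$ of the factors $S_3$. The proof in \cite{NS} is also information-theoretic: it builds a homomorphic encryption scheme from the code and applies Nayak's bound \cite{Nayak}. We work directly with the representations on the sites, and so need no assumption on the form of the codewords. The classification of finite simple groups is used only for part~\ref{item:fitting} of Theorem~\ref{thm:main}.

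\subsection{Preliminaries}

Fix a code of distance $d\geq 2$. Since $d\leq n\leq m$, we have $s\geq 1$. Let $\rho_i$ be the reduced state of $P/\dim\cC$ on the site $\cH_i$. For $g\in T$ the operator $g_1\otimes\dots\otimes g_n$ commutes with $P$, so $g_i$ commutes with $\rho_i$.

\begin{defn}
For $g\in T$, let $\Pi_i(g)$ be the projection of $\cH_i$ onto the orthogonal complement of the fixed space of $g_i$. The \emph{mean weight} of $g$ is
\[\mu(g)=\sum_{i=1}^n\tr\big(\rho_i\,\Pi_i(g)\big).\]
\end{defn}

Apart from Theorem~\ref{thm:EK}, error detection enters our bounds only through the next lemma. Its easy half, $\mu(g)\geq 1$, suffices for everything except the dependence on $d$ in Theorem~\ref{thm:main}.

\begin{lem}\label{lem:weight}
There is an absolute constant $c>0$ such that every $g\in T$ with $\pi(g)\neq 1$ satisfies
\[\mu(g)\geq\Delta:=\max(1,\,cd^2/n).\]
\end{lem}

\begin{proof}
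Let $g$ act on $\cC$ as $u\otimes v$. Choose orthonormal eigenbases of $u$ and $v$, and write $u_w$ and $v_b$ for the eigenvalues of basis vectors $w\in W$ and $b\in B$. Measuring the eigenvalues of $g_1,\dots,g_n$ in the state $w\otimes b$ gives a random string $z=(z_1,\dots,z_n)$ with $\prod_i z_i=u_wv_b$. By the distance assumption, the joint law of any $d-1$ coordinates of $z$ does not depend on $w$. In particular the expected number $\mu_b$ of indices with $z_i\neq1$ does not depend on $w$. Since $\mu(g)$ is the average of the numbers $\mu_b$, it is enough to bound each of them.

Fix $b$. As $u$ is not a scalar, there are $w,w'$ with $u_wv_b\neq u_{w'}v_b$. One of these products differs from $1$, and in the corresponding state some $z_i$ always differs from $1$. Hence $\mu_b\geq1$.

For the second bound, give a quantum algorithm query access to $z$. If $j\geq1$ out of $n$ indices are marked, with $j$ unknown, then a marked index can be found with $O(\sqrt{n/j})$ expected queries \cite{BBHT}. Use this repeatedly to look for new indices with $z_i\neq 1$, stop after $\tau$ queries, and output the product of the values found. With probability at least $9/10$ there are at most $10\mu_b$ such indices. In that case the expected number of queries needed to find them all is $O(\sqrt{n\mu_b})$. So for some $\tau=O(\sqrt{n\mu_b})$ the output equals $\prod_i z_i$ with probability at least $4/5$. The output $u_wv_b$ therefore has probability at least $4/5$ for the state $w\otimes b$, and at most $1/5$ for $w'\otimes b$.

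On the other hand, the probability that a $\tau$-query algorithm gives a specified output is a sum of functions that each depend on at most $2\tau$ coordinates of $z$ \cite{BBCMW}. Hence $2\tau\geq d$, which gives $\mu_b=\Omega(d^2/n)$.
\end{proof}

Note that $m/\Delta=O(s)$. We next define the sections of $L$ that we will bound.

\begin{defn}\label{def:pair}
A \emph{semisimple pair} $(V,Q)$ consists of a finite abelian group $Q$ and a finite faithful $Q$-module $V=V_1\oplus\dots\oplus V_k$, where each $V_j$ is a simple module of some prime characteristic $p_j$. The pair is \emph{coprime} if $\gcd(|V|,|Q|)=1$. A group \emph{involves} the pair if it has a section isomorphic to $V\rtimes Q$. We write
\[Q_j=C_Q(V_1\oplus\dots\oplus V_j),\qquad e_j=|Q_{j-1}:Q_j|,\]
so that $Q_0=Q$, $Q_k=1$ and $e_1\cdots e_k=|Q|$.
\end{defn}

By Schur's lemma, $Q$ acts on $V_j$ through the multiplicative group of a finite field. Hence $Q_{j-1}/Q_j$ is cyclic, $e_j$ is prime to $p_j$, and $[V_j,z]=V_j$ for every $z\in Q_{j-1}\setminus Q_j$.

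A direct product of semisimple pairs is a semisimple pair. For example, $S_3^k$ and $A_4^k$ come from coprime pairs with $|Q|=2^k$ and $|Q|=3^k$. Finally, by Schmidt's description of minimal non-nilpotent groups \cite[III.5.2]{Huppert}, every finite non-nilpotent group involves a coprime pair in which $V$ is simple and $Q$ has prime order.

\section{Bounding Coprime Sections by Entropy}

The goal of this section is the bound $\log|Q|\leq 6m/\Delta$ for every coprime pair involved in $L$. We first treat a model case, in which the physical gates satisfy the same relations as the logical ones.

\begin{prop}
If $\pi$ is injective on a subgroup of $T$ isomorphic to $S_3^k$, then $k\leq m/\Delta$.
\end{prop}

\begin{proof}
Let $x_j$ be a $3$-cycle in the $j$-th factor. An irreducible summand of $\cH_i$ is a tensor product of $k$ irreducible representations of $S_3$, and $x_j$ acts non-trivially on it only if the $j$-th of these has dimension $2$. This happens for at most $\log\dim\cH_i$ values of $j$, so $\sum_j\Pi_i(x_j)\leq\log\dim\cH_i$ as operators. Lemma~\ref{lem:weight} now gives $k\Delta\leq\sum_j\mu(x_j)\leq m$.
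\end{proof}

In general the relations hold only up to elements of $\ker\pi$, and lifts of different factors need not commute. We will replace the tensor factorization by the chain rule for entropy.

Given a non-zero complex representation $U$ of a finite abelian group $Q$, a \emph{random $Q$-weight} of $U$ is a linear character of $Q$ chosen with probability proportional to its multiplicity in $U$. We write $\Ent$ for Shannon entropy. We will use the following facts about a group $I$ acting on a group $X$ of coprime order \cite[Lemma 13.3 and Theorem 13.6]{Isaacs}.
\begin{itemize}
\item Every $I$-invariant irreducible character $\theta$ of $X$ has a unique extension $\hat\theta$ to $X\rtimes I$ whose determinant is trivial on $I$.
\item (Glauberman.) If $I=\langle z\rangle$ is cyclic, then $\hat\theta(z)=\pm\beta(1)$ for some irreducible character $\beta$ of $C_X(z)$.
\end{itemize}

\begin{lem}\label{lem:cyclic}
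Let a cyclic group $Z$ of order $e$ act on a $p$-group $X$, where $p\nmid e$. Suppose that $[X,z]=X$ for all $z\in Z\setminus\{1\}$. If $U$ is an irreducible representation of $X\rtimes Z$ on which $X$ acts non-trivially, then a random $Z$-weight of $U$ has entropy at least $\frac16\log e$.
\end{lem}

\begin{proof}
Let $\theta$ be an irreducible constituent of $U|_X$, which is necessarily non-trivial. Let $I\leq Z$ be its stabilizer and put $f=|I|$. By Clifford theory, $U$ is induced from $\hat\theta\nu$ for some linear character $\nu$ of $I$. So a random $Z$-weight of $U$ is obtained by taking a random $I$-weight $\lambda$ of $\hat\theta$ and choosing one of the $e/f$ extensions of $\lambda\nu$ to $Z$ uniformly. Its entropy is $\log(e/f)+\Ent(\lambda)$. It therefore suffices to prove $\Ent(\lambda)\geq\frac16\log f$.

Let $z\in I\setminus\{1\}$. Glauberman's formula for $\langle z\rangle$ shows that $\hat\theta(z)$ is a power of $p$ up to sign. If $|\hat\theta(z)|=\theta(1)$, then $z$ acts as a scalar and $X=[X,z]$ lies in the kernel of $\theta$, a contradiction. Since $\theta(1)$ is also a power of $p$, we get
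\begin{equation}\label{eq:ratio}
|\hat\theta(z)|\leq\theta(1)/p.
\end{equation}

As $\hat\theta$ takes integer values on $I$, the law of $\lambda$ is invariant under Galois conjugation. Conditionally on its order, $\lambda$ is thus uniform on the $\phi(\ord\lambda)$ characters of that order, where $\phi$ is Euler's function. Let $q$ be a prime factor of $f$, let $q^a$ be the largest power of $q$ dividing $f$, and let $z\in I$ have order $q$. All non-trivial powers of $z$ have the same character value. Since $p\neq q$, it follows from \eqref{eq:ratio} that
\[\Pr[\lambda(z)\neq1]=\Big(1-\frac1q\Big)\Big(1-\frac{\hat\theta(z)}{\theta(1)}\Big)\geq\Big(1-\frac1q\Big)\Big(1-\frac1p\Big)\geq\frac13.\]
When $\lambda(z)\neq1$, the order of $\lambda$ is divisible by $q^a$. By multiplicativity of $\phi$,
\[\Ent(\lambda)\geq\mathbb E\log\phi(\ord\lambda)\geq\frac13\sum_{q\mid f}\log\phi(q^a)=\frac13\log\phi(f).\]

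We have $\phi(f)\geq\sqrt f$ unless $f\in\{2,6\}$. In these two cases $p$ is odd and $I$ contains an involution $z$. By \eqref{eq:ratio}, each of the two values of $\lambda(z)$ has probability at least $1/3$. Hence $\Ent(\lambda)>0.9>\frac16\log 6$.
\end{proof}

\begin{lem}\label{lem:chain}
Let $(V,Q)$ be a semisimple pair. Suppose $Q$ acts on a finite nilpotent group $M$ of order prime to $|Q|$, and $\psi:M\to V$ is a $Q$-equivariant surjective homomorphism. Then there are subgroups $M_1,\dots,M_k\leq M$ with $\psi(M_j)=V_j$ such that every non-zero representation $U$ of $M\rtimes Q$ satisfies
\begin{equation}\label{eq:chain}
\log\dim U\geq\frac16\sum_{j=1}^k\Big(1-\frac{\dim U^{M_j}}{\dim U}\Big)\log e_j.
\end{equation}
\end{lem}

\begin{proof}
Fixed points of a coprime action lift from quotients, so $\psi(C_M(Q_j))=C_V(Q_j)\supseteq V_j$. We may therefore take $M_j$ to be a minimal $Q$-invariant subgroup of $C_M(Q_j)$ with $\psi(M_j)=V_j$. The Sylow $p_j$-subgroup of $M_j$ is $Q$-invariant and maps onto $V_j$, so $M_j$ is a $p_j$-group. For $z\in Q_{j-1}\setminus Q_j$, the subgroup $[M_j,z]$ is $Q$-invariant because $Q$ is abelian, and it maps onto $[V_j,z]=V_j$. So $[M_j,z]=M_j$.

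Let $\lambda$ be a random $Q$-weight of $U$, and let $\lambda_j$ be its restriction to $Q_j$. By the chain rule,
\[\log\dim U\geq\Ent(\lambda)=\sum_{j=1}^k\Ent(\lambda_{j-1}\mid\lambda_j).\]
Fix $j$, and decompose $U$ into irreducible representations of $M_j\rtimes Q_{j-1}$. We can sample $\lambda_{j-1}$ by choosing a summand $U'$ with probability proportional to its dimension, and then a random $Q_{j-1}$-weight of $U'$. The subgroup $Q_j$ is central in $M_j\rtimes Q_{j-1}$, so $U'$ determines $\lambda_j$. Therefore
\[\Ent(\lambda_{j-1}\mid\lambda_j)\geq\Ent(\lambda_{j-1}\mid U').\]

Tensoring $U'$ with a suitable linear character of $Q_{j-1}$ makes $Q_j$ act trivially, and it does not change the entropy of a random weight. If $M_j$ acts non-trivially on $U'$, then this entropy is at least $\frac16\log e_j$, by Lemma~\ref{lem:cyclic} with $X=M_j$ and $Z=Q_{j-1}/Q_j$. Since $M_j$ is normal in $M_j\rtimes Q_{j-1}$, the remaining summands span $U^{M_j}$. So $M_j$ acts non-trivially on $U'$ with probability $1-\dim U^{M_j}/\dim U$, and \eqref{eq:chain} follows.
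\end{proof}

\begin{thm}\label{thm:coprime}
If $L$ involves a coprime semisimple pair $(V,Q)$, then $\log|Q|\leq 6m/\Delta$.
\end{thm}

\begin{proof}
We begin by lifting the pair to $T$. By Theorem~\ref{thm:EK} there are a finite subgroup $\Gamma\leq T$ and a surjection $\psi:\Gamma\to V\rtimes Q$ that is trivial on $\Gamma\cap\ker\pi$. Choose them with $|\Gamma|$ minimal. No maximal subgroup of $\Gamma$ maps onto $V\rtimes Q$, so $\ker\psi$ lies in the Frattini subgroup $\Phi(\Gamma)$. A normal subgroup that is nilpotent modulo $\Phi(\Gamma)$ is nilpotent \cite[III.3.5]{Huppert}. Hence $\psi^{-1}(V)$ is nilpotent. Write it as $M\times M'$, where $M$ is the product of its Sylow subgroups for the primes dividing $|V|$.

Then $M$ is a normal Hall subgroup of $\Gamma$ with $\psi(M)=V$. By the Schur--Zassenhaus theorem it has a complement $\widetilde Q$. This complement contains $M'$, and $\psi$ identifies $\widetilde Q/M'$ with $(V\rtimes Q)/V=Q$. Since $M'$ centralizes $M$, conjugation by $\widetilde Q$ defines an action of $Q$ on $M$, and $\psi:M\to V$ is equivariant. Let $M_1,\dots,M_k$ be as in Lemma~\ref{lem:chain}.

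Next fix a site $i$. For an irreducible character $\theta$ of $M$, let $a_\theta$ be the trace of $\rho_i$ on the $\theta$-isotypic component of $\cH_i$. As $\rho_i$ commutes with the action of $M$,
\[\tr(\rho_ix_i)=\sum_\theta a_\theta\frac{\theta(x)}{\theta(1)}\qquad(x\in M).\]
The group $\widetilde Q$ permutes the isotypic components and also commutes with $\rho_i$. So $a_\theta$ is constant on each $Q$-orbit $O$ of characters, and we put $a_O=\sum_{\theta\in O}a_\theta$. Extend some $\theta\in O$ to its stabilizer in $M\rtimes Q$ and induce to $M\rtimes Q$. The resulting character $\chi_O$ restricts to $\sum_{\theta\in O}\theta$ on $M$. Thus
\begin{equation}\label{eq:average}
\tr(\rho_ix_i)=\sum_O a_O\frac{\chi_O(x)}{\chi_O(1)}\qquad(x\in M).
\end{equation}
If $a_O>0$, then every $\theta\in O$ occurs in $\cH_i$, so $\chi_O(1)\leq\dim\cH_i$.

Let $R_{ij}=1-|M_j|^{-1}\sum_{x\in M_j}x_i$ be the projection onto the orthogonal complement of $\cH_i^{M_j}$. Apply \eqref{eq:chain} to each $\chi_O$ and average with the weights $a_O$. By \eqref{eq:average} the result is
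\[\log\dim\cH_i\geq\frac16\sum_{j=1}^k\tr(\rho_iR_{ij})\log e_j.\]
Finally, each $M_j$ contains an element $x$ with $\psi(x)\neq1$, and hence with $\pi(x)\neq1$. We have $R_{ij}\geq\Pi_i(x)$, so $\sum_i\tr(\rho_iR_{ij})\geq\mu(x)\geq\Delta$ by Lemma~\ref{lem:weight}. Summing over the sites gives
\[m\geq\frac\Delta6\sum_{j=1}^k\log e_j=\frac\Delta6\log|Q|.\qedhere\]
\end{proof}

\section{Completing the Proof of Theorem~\ref{thm:main}}

The bound on alternating sections is now immediate.

\begin{proof}[Proof of Theorem~\ref{thm:main}, part \ref{item:alt}]
The group $A_t$ contains $A_4^{\lfloor t/4\rfloor}$, so Theorem~\ref{thm:coprime} gives $\lfloor t/4\rfloor\log3\leq6m/\Delta$.
\end{proof}

For part~\ref{item:fitting} we need to remove the coprimality assumption. A random choice of primes does this at the cost of a factor $4$.

\begin{cor}\label{cor:pairs}
If $L$ involves a semisimple pair $(V,Q)$, then $\log|Q|\leq24m/\Delta$.
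\end{cor}

\begin{proof}
Form a set $\sigma$ by including each prime factor of $|V||Q|$ independently with probability $1/2$. Let $V'$ be the sum of the $V_j$ with $p_j\notin\sigma$. Let $Q_\sigma$ be the Hall $\sigma$-subgroup of $Q$, and let $Q'$ be its image in $\Aut(V')$. By Maschke's theorem $(V',Q')$ is a coprime semisimple pair, and $L$ involves it.

Suppose $p_j\notin\sigma$. The subgroup of $Q_\sigma$ centralizing the summands of $V'$ before $V_j$ contains $Q_\sigma\cap Q_{j-1}$. The image of $Q_\sigma\cap Q_{j-1}$ in $\Aut(V_j)$ has order $(e_j)_\sigma$, the $\sigma$-part of $e_j$. Hence
\[\log|Q'|\geq\sum_{j:\,p_j\notin\sigma}\log(e_j)_\sigma.\]
Since $p_j\nmid e_j$, the right side has expectation $\frac14\log|Q|$. Apply Theorem~\ref{thm:coprime} for a set $\sigma$ that achieves at least this value.
\end{proof}

\subsection{Semisimple pairs control the Fitting index}

What remains is pure group theory. We write $F(G)$ for the Fitting subgroup of $G$, its largest nilpotent normal subgroup. The first of our two lemmas uses the classification of finite simple groups.

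\begin{lem}\label{lem:simple}
Every non-abelian finite simple group $S$ involves a semisimple pair $(V,Q)$ with $|Q|\geq 2$ and $\log|\Aut(S)|=O(\log^2|Q|)$.
\end{lem}

\begin{proof}
Since $S$ is generated by two elements, $|\Aut(S)|\leq|S|^2$. Since $S$ is not nilpotent, it involves a pair with $|Q|\geq2$, so we may ignore finitely many groups. For $S=A_t$ we use the subgroup $A_4^{\lfloor t/4\rfloor}$.

Let $S$ be of Lie type and rank $\ell$ over $\F_q$. Then $\log|S|=O(\ell^2\log q)$, so it suffices to find a pair with $\log|Q|=\Omega(\ell\log q)$. The Suzuki group $Sz(q)$ contains a Frobenius group with elementary abelian kernel of order $q$ and cyclic complement of order $q-1$. For $q\geq4$ the same holds for $PSL_2(q)$, with complement of order $(q-1)/\gcd(2,q-1)$. Also $PSL_2(2)\cong S_3$ and $PSL_2(3)\cong A_4$. So all these groups involve pairs with $\log|Q|=\Omega(\log q)$.

Every simple group of Lie type over $\F_q$ other than $Sz(q)$ has $PSL_2(q)$ as a section, which settles the case of bounded $\ell$. If $\ell$ is large, then $S$ is the central quotient of a classical group. A Levi subgroup of that group contains $SL_w(q)$ for some $w=\Omega(\ell)$, and hence contains $SL_2(q)^{\lfloor w/2\rfloor}$. So $PSL_2(q)^{\lfloor w/2\rfloor}$ is a section of $S$, and we take a product of pairs.
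\end{proof}

For solvable groups we use two standard theorems, both of which allow modules of mixed characteristic. By Gasch\"utz's theorem \cite[Theorem 1.12]{MW}, if $R$ is solvable then $F(R)/\Phi(R)$ is a faithful completely reducible $R/F(R)$-module, and it has a complement in $R/\Phi(R)$. By the P\'alfy--Wolf theorem \cite[Theorem 3.5]{MW}, a solvable group with a finite faithful completely reducible module $V$ has order at most $|V|^{9/4}$.

\begin{lem}\label{lem:fitting}
Let $G$ be a finite group and let $b\geq1$. If $\log|Q|\leq b$ for every semisimple pair $(V,Q)$ involved in $G$, then $\log|G:F(G)|=O(b^2)$.
\end{lem}

\begin{proof}
Let $R$ be the solvable radical of $G$, so that $F(R)=F(G)$. Put $H=R/F(R)$ and $V=F(R)/\Phi(R)$. Then $V\rtimes H$ is a section of $G$. Let $Q$ be an abelian subgroup of $F(H)$. For each prime $p$, the Sylow $p$-subgroup of $F(H)$ is normal in $H$, so it acts trivially on the $p$-part of the completely reducible module $V$. Thus $Q$ acts on that part through a group of order prime to $p$. By Maschke's theorem $(V,Q)$ is a semisimple pair, and so $|Q|\leq2^b$.

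Take $Q$ to be a maximal abelian normal subgroup of the nilpotent group $F(H)$. It is its own centralizer in $F(H)$ and is generated by at most $b$ elements. Hence $|F(H)|\leq|Q||\Aut(Q)|\leq2^{b+b^2}$. The two theorems above give $|H:F(H)|\leq|F(H)|^{9/4}$, so $\log|H|=O(b^2)$.

The socle of $G/R$ is a direct product of non-abelian simple groups $S^{(1)},\dots,S^{(k)}$, and its centralizer in $G/R$ is trivial. Hence $|G:R|\leq k!\prod_j|\Aut(S^{(j)})|$. Take a pair $(V^{(j)},Q^{(j)})$ from Lemma~\ref{lem:simple} for each factor, and put $b_j=\log|Q^{(j)}|\geq1$. The product of these pairs is involved in $G$, so $k\leq\sum_jb_j\leq b$. Therefore
\[\log|G:R|\leq\log k!+O\Big(\sum_jb_j^2\Big)=O(b^2).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part \ref{item:fitting}]
By Corollary~\ref{cor:pairs}, Lemma~\ref{lem:fitting} applies to $L$ with $b=O(s)$.
\end{proof}

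\section{Application to Reversible Classical Gates}\label{sec:toffoli}

To prove Theorem~\ref{thm:toffoli} we apply Theorem~\ref{thm:coprime} to many blocks at once. An operator on $\cH_i^{\otimes r}$ is a sum of tensor products of operators on $\cH_i$, so $\cC^{\otimes r}$ is error-detecting whenever $\cC$ is. Hence
\begin{equation}\label{eq:blocks}
\log|Q|\leq6rm\qquad\text{for every coprime semisimple pair $(V,Q)$ involved in $L_r$.}
\end{equation}
A transversal gate can be applied to any ordered tuple of distinct blocks, giving an element of $L_r$. If the gate permutes the logical basis up to phases, then these elements generate a group of monomial matrices modulo scalars. The underlying permutation group is a quotient of this group, and so it is a section of $L_r$.

\begin{proof}[Proof of Theorem~\ref{thm:toffoli}]
Affine permutations are generated by NOT and CNOT gates, and both are transversal on the Steane code.

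For the converse, first let $f$ be the Fredkin gate, which swaps two bits when a third bit equals $1$. Suppose $f$ is transversal up to phases. Fix $N\geq1$ and consider strings of $r=3N+4$ bits of the form
\[(x_1,\,1-x_1,\,\dots,\,x_N,\,1-x_N;\ \ t_0,\dots,t_N;\ \ y_1,y_2,y_3).\]
Let $\Sigma$ be the set of such strings in which $(t_0,\dots,t_N)=(1,0,\dots,0)$ and exactly one of $y_1,y_2,y_3$ equals $1$. We identify $\Sigma$ with $\{0,1\}^N\times\{1,2,3\}$.

Given $a\in\{0,1\}^N$, run the following circuit of Fredkin gates.
\begin{enumerate}
\item For $j=1,\dots,N$ in order, swap $t_{j-1}$ and $t_j$. The control is the bit $x_j$ if $a_j=1$, and the bit $1-x_j$ if $a_j=0$.
\item Swap two chosen bits among $y_1,y_2,y_3$, controlled on $t_N$.
\item Undo step 1.
\end{enumerate}
On an input from $\Sigma$, step 1 makes $t_N=1$ exactly when $x=a$. So the circuit preserves $\Sigma$, acts as the chosen transposition on $\{a\}\times\{1,2,3\}$, and fixes the rest of $\Sigma$. These circuits induce the group $S_3^{2^N}$ on $\Sigma$, which is therefore a section of $L_r$. Now \eqref{eq:blocks} gives $2^N\leq6(3N+4)m$, and this fails for large $N$.

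The Fredkin gate is a product of three Toffoli gates on the same three bits, so the Toffoli gate is excluded as well. For a general non-affine $f$ we use the classification of reversible gates by Aaronson, Grier and Schaeffer \cite{AGS}. It implies that the Fredkin gate is computed by a circuit of $f$-gates and swaps, using some number $h$ of ancilla bits that start in fixed values and are returned to those values. Swaps of blocks are transversal, and the same ancillas can serve every Fredkin gate. The argument above then gives $2^N\leq6(3N+4+h)m$, which again fails for large $N$.
\end{proof}

\section{Nilpotent groups and transversal gates}\label{sec:nilpotent}

We finish by proving Theorem~\ref{thm:mult} and showing that Theorem~\ref{thm:main} is sharp. Our codes come from the cube groups of Host and Kra.

For a group $G$, let $A^{[k]}\leq G^{\{0,1\}^k}$ be generated by the elements $g^F$, where $g\in G$ and $F$ is a facet of the cube $\{0,1\}^k$. Here $g^F$ equals $g$ on $F$ and $1$ elsewhere. We use the uniqueness of corner completion: if $G$ is nilpotent of class $\kappa$, then an element of $A^{[\kappa+1]}$ that is trivial at all but one vertex is trivial \cite[Chapter 6]{HK}, \cite[Appendix E]{GT}.

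\begin{prop}\label{prop:cube}
Let $G\neq1$ be a finite nilpotent group of class $\kappa$, and let $k\geq\kappa+2$. Take a site $\mathbb C[G]$ for each $v\in\{0,1\}^k\setminus\{0\}$. The states
\[|\bar g\rangle\ \propto\sum_{a\in A^{[k]},\ a(0)=g}\ \bigotimes_{v\neq0}|a(v)\rangle\qquad(g\in G)\]
form an orthonormal basis of an error-detecting code on which $|\bar g,\bar h\rangle\mapsto|\bar g,\overline{gh}\rangle$ is transversal.
\end{prop}

\begin{proof}
The restriction of $A^{[k]}$ to a face of dimension $\kappa+1$ lies in $A^{[\kappa+1]}$, as one sees on generators. Given distinct vertices $v$ and $v'$, some such face contains $v$ but not $v'$. So an element of $A^{[k]}$ supported on at most two vertices is trivial. In particular, two elements that agree outside $\{0,v\}$ are equal.

It follows that for an operator $E$ on the site $v$ we have $\langle\bar g|E|\bar h\rangle=0$ when $g\neq h$. It also follows that $\langle\bar g|E|\bar g\rangle$ is the average of $\langle a(v)|E|a(v)\rangle$ over all $a$ with $a(0)=g$. If $F$ is a facet containing $v$ but not $0$, then multiplication by any $x^F$ preserves this set of elements $a$. So $a(v)$ is uniform on $G$, and $\langle\bar g|E|\bar g\rangle=\tr(E)/|G|$ for every $g$. The code is therefore error-detecting.

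Applying the multiplication gate at every site sends $(a,a')$ to $(a,aa')$. This is a bijection from the pairs with values $(g,h)$ at $0$ to the pairs with values $(g,gh)$ at $0$, so it implements the logical gate.
\end{proof}

For $G=\F_2$ the group $A^{[k]}$ consists of the affine functions on $\F_2^k$. We then recover the quantum Reed--Muller codes of length $2^k-1$, and for $k=3$ the Steane code.

The converse uses programs built from elementary matrices, in the manner of Ben-Or and Cleve \cite{BC}.

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
The nilpotent case is Proposition~\ref{prop:cube}. Suppose that $G$ is not nilpotent and that its multiplication gate is transversal. Some subgroup $G_0\leq G$ has a quotient $V\rtimes\langle\gamma\rangle$, where $\gamma$ has prime order $q$ and $V$ is a faithful simple module of characteristic $p\neq q$. We identify $V$ with a finite field on which conjugation by $\gamma$ is multiplication by a primitive $q$-th root of unity $\omega$. Multiplication gates preserve $G_0^r$ and descend to the quotient. So the permutation group that they generate on $(V\rtimes\langle\gamma\rangle)^r$ is a section of $L_r$.

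Take $r=N+2$, and let $\Sigma$ be the set of tuples $(\gamma^{\xi_1},\dots,\gamma^{\xi_N},y_1,y_2)$ with $\xi\in\F_q^N$ and $y_1,y_2\in V$. By composing gates and their inverses, we can multiply a register on the left by any word in the other registers. For $a\in\F_q^N$, the word $\gamma^{a\cdot\xi}y_2\gamma^{-a\cdot\xi}$ gives a map that preserves $\Sigma$ and acts on it by $y_1\mapsto y_1+\omega^{a\cdot\xi}y_2$. Composing these maps and their mirror images, we obtain
\[y_1\mapsto y_1+f(\xi)y_2\qquad\text{and}\qquad y_2\mapsto y_2+f(\xi)y_1\]
for every $f$ in the $\F_p$-span of the functions $\xi\mapsto\omega^{a\cdot\xi}$.

This span contains the indicator function $|\Lambda^\perp|^{-1}\sum_{a\in\Lambda^\perp}\omega^{a\cdot\xi}$ of every subspace $\Lambda\leq\F_q^N$. It therefore contains the indicator of $\Lambda\setminus\{0\}$ for every line $\Lambda$. For this $f$, the two maps above generate a copy of $SL_2(p)$ that moves only tuples with $\xi\in\Lambda\setminus\{0\}$. There are $K\geq2^{N-1}$ lines and these sets are disjoint, so $SL_2(p)^K$ is a section of $L_r$. As $SL_2(p)$ is not nilpotent, it involves a coprime pair with $|Q|\geq2$. Applying \eqref{eq:blocks} to the $K$-th power of this pair gives $2^{N-1}\leq6(N+2)m$, which fails for large $N$.
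\end{proof}

\begin{prop}
Both bounds in Theorem~\ref{thm:main} are optimal up to the implied constants. On the other hand, there is no constant $C$ such that $\log|L|=O(m^C)$ for all error-detecting codes.
\end{prop}

\begin{proof}
On $r\geq3$ blocks of any qubit CSS code, the transversal CNOT gates generate $GL_r(2)$. This is a simple group of order $2^{\Omega(r^2)}$ that contains $A_r$, and it meets every nilpotent normal subgroup of $L_r$ trivially. The $r$-block code has $s=O(r)$ if we start from the Steane code, or from any member of a fixed asymptotically good family of CSS codes. This proves the first claim.

For the second, take $r$ blocks of the code of Proposition~\ref{prop:cube} with $G=\F_2$ and fixed $k\geq3$. They occupy $(2^k-1)r$ qubits, and the terms of a codeword are indexed by affine maps $a:\F_2^k\to\F_2^r$. If $f:\F_2^r\to\F_2$ has degree less than $k$, then $\sum_{v\in\F_2^k}f(a(v))=0$. Applying the phase $(-1)^f$ at every site therefore implements the logical phase $(-1)^f$. Hence $\log|L_r|=\Omega_k(r^{k-1})$, and $k$ is arbitrary.
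\end{proof}

\small
\appendix

\section{Proof of Theorem~\ref{thm:EK}}

Finiteness follows from the argument of \cite{EK}. The group $T$ is closed in $\prod_iU(\cH_i)$, so it is a compact Lie group. A one-parameter subgroup of $T$ acts on $\cH$ as $e^{ith}$, where $h$ is a sum of single-site Hermitian operators and commutes with $P$. By error detection, $h$ acts on $\cC$ as $PhP=1_W\otimes h_B$. Hence the identity component $T^0$ lies in $\ker\pi$, and $L$ is a quotient of the finite group $T/T^0$.

It remains to find a finite subgroup of $T$ that meets every component. This fact is due to Borel and Serre \cite{BS}, and we recall the proof. Let $S$ be a maximal torus of $T^0$, and let $N$ be its normalizer in $T$. Maximal tori are conjugate, so $NT^0=T$. The group $N/S$ is finite, say of order $e$, and the class of the extension $N$ in $H^2(N/S,S)$ is killed by $e$. The $e$-th power map on $S$ is surjective with finite kernel $S[e]$, so this class comes from $H^2(N/S,S[e])$. We can therefore choose coset representatives for $S$ in $N$ whose cocycle takes values in $S[e]$. Together with $S[e]$ they generate a finite group $\Gamma$ with $\Gamma S=N$. Then $\Gamma T^0=T$, and so $\pi(\Gamma)=L$.

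\end{document}
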